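\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{open_problem}{Open Problem}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Sharp tails for the one-dimensional Cluster-cluster model]{Sharp tails and a law of the iterated logarithm for the one-dimensional Cluster-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Cluster-cluster model on $\ZZ$, a cluster of size $k$ jumps at rate $k^{-\alpha}$ and clusters merge on contact. Berger, Procaccia and Sharon showed that for $\alpha>-2$ the growth exponent is $\frac1{\alpha+2}$.
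For every $\alpha>-2$ we determine the probability that a tagged cluster has size at least $n$ at time $t$, up to constants in the exponent and uniformly in $n,t\ge1$. The rescaled size has tail $e^{-\Theta(x^{\alpha+2})}$ for $\alpha\le1$, and the heavier tail $e^{-\Theta(x^{2(\alpha+2)/(\alpha+1)})}$ for $\alpha>1$.

For $-2<\alpha\le1$ we also identify the constant in the exponent, which has a further transition at $\alpha=-1$. We deduce a law of the iterated logarithm for all $\alpha>-2$, with the exact constant when $\alpha\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster-cluster aggregation goes back to the simulations of Meakin \cite{Meakin}, and the version with size dependent mobility was studied in \cite{MVF}. In contrast with Diffusion Limited Aggregation, there is no distinguished aggregate, and all clusters move. The one-dimensional growth exponent was found in the physics literature (see \cite{KRML,HSA}) and was proved by Berger, Procaccia and Sharon \cite{BPS}.

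We use the one-dimensional model of \cite{BPS}. It has parameters $p\in(0,1)$ and $\alpha>-2$, and obeys the following rules.
\begin{enumerate}
\item At time $0$, the sites of $\ZZ$ are occupied independently with probability $p$.
\item The clusters are the maximal intervals of occupied sites. Thus two clusters merge as soon as they are adjacent.
\item A cluster $\Cl$ jumps one step to the left, and one step to the right, with intensity $\frac12|\Cl|^{-\alpha}$ each. Distinct clusters never jump at the same time.
\end{enumerate}
For $-2<\alpha<0$ the rates are unbounded, and the process is constructed in \cite[Section 6.2]{BPS} as a limit of processes with bounded rates. Our proofs apply to any process which obeys (1)--(3) and whose clusters are a.s.\ finite at all times.

In this paper we find the probability that a cluster is much larger than is typical, and we use it to obtain the almost sure upper envelope of the cluster size.

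\section{Results and Open Problems}

Let $\Cl_0(t)$ be the cluster at time $t$ of the particle that started closest to the origin. By \cite[Theorems 2 and 3]{BPS}, with probability at least $1-\ep$ its size is within a constant factor of $t^{1/(\alpha+2)}$ if $\alpha\ge0$. If $-2<\alpha<0$ the same holds with a loss of $t^{\delta}$ in the lower bound. Throughout the paper,
\[
R=R(n,t)=\frac{n^{\alpha+2}}{t},\qquad \mu=\frac{1-p}{p},\qquad
\theta=\begin{cases}1,&-2<\alpha\le1,\\[2pt] \frac{2}{\alpha+1},&\alpha>1.\end{cases}
\]
Our first result gives the whole upper tail.

\begin{theorem}\label{thm:tail}
Let $\alpha>-2$, $0<p<1$. There are $c,C>0$ such that for all $t\ge1$ and $n\in\NN$,
\begin{equation}\label{eq:tail}
c\,e^{-C\min\{n,R^\theta\}}\le\PP\big(|\Cl_0(t)|\ge n\big)\le C e^{-c\min\{n,R^\theta\}},
\end{equation}
and
\begin{equation}\label{eq:small}
\PP\big(|\Cl_0(t)|\le n\big)\le C\sqrt R .
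\end{equation}
\end{theorem}

In particular the loss of $t^\delta$ can be removed.

\begin{corollary}
Let $\alpha>-2$, $0<p<1$. The variables $|\Cl_0(t)|/t^{1/(\alpha+2)}$, $t\ge1$, are tight in $(0,\infty)$, and $\EE|\Cl_0(t)|^r\asymp t^{r/(\alpha+2)}$ for every $r>0$.
\end{corollary}

The term $n$ in \eqref{eq:tail} is the cost of finding the cluster in the initial configuration. We say that $(n,t)$ is in the \emph{moderate regime} if
\[
t\ge1,\qquad R\to\infty,\qquad R^\theta/n\to0 .
\]
In this regime, for $\alpha\le1$, the constant in the exponent comes from a deterministic problem.

A \emph{plan} with $N$ atoms consists of paths $y_1\le\dots\le y_N$ in $H^1[0,1]$ and times $\tau_1,\dots,\tau_{N-1}\in[0,1]$, such that $y_j(0)=j$, and $y_j=y_{j+1}$ on $[\tau_j,1]$. Its \emph{groups} at time $s$ are the intervals of $\{1,\dots,N\}$ obtained by joining $j$ to $j+1$ whenever $\tau_j\le s$. Let $\dot y_G$ be the common velocity of a group $G$. The \emph{action} of the plan is
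\begin{equation}\label{eq:action}
\frac12\int_0^1\sum_G\omega(|G|)\,\dot y_G^2\,ds,\qquad
\omega(k)=\begin{cases}k^\alpha,&\alpha>0,\\ (k+1)^\alpha,&\alpha\le0.\end{cases}
\end{equation}
Let $I_N$ be the infimum of the action over plans with $N$ atoms.

\begin{theorem}\label{thm:const}
Let $-2<\alpha\le1$, $0<p<1$. In the moderate regime,
\[
\log\PP\big(|\Cl_0(t)|\ge n\big)\sim-\kappa(\alpha)\,\mu^2\,\frac{n^{\alpha+2}}{t},
\]
where
\[
\kappa(\alpha)=\begin{cases}
\dfrac{2}{(\alpha+2)^2},&-2<\alpha\le-1,\\[10pt]
\dfrac{2^{-\alpha}}{(\alpha+2)^2},&-1\le\alpha\le0,\\[10pt]
\displaystyle\lim_{N\to\infty}I_N/N^{\alpha+2}\in(0,\infty),&0<\alpha\le1.
\end{cases}
\]
Moreover $\kappa(1)=\frac1{24}$, and for $0<\alpha\le1$ and every $N$,
\begin{equation}\label{eq:rate}
0\le\sqrt{\kappa(\alpha)}-\sqrt{I_N/N^{\alpha+2}}\le N^{-(\alpha+1)/2}.
\end{equation}
\end{theorem}

The third result is an almost sure form of the growth bounds.

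\begin{theorem}\label{thm:lil}
Let $0<p<1$. If $-2<\alpha\le1$, then a.s.
\[
\limsup_{t\to\infty}\frac{|\Cl_0(t)|}{(t\log\log t)^{\frac1{\alpha+2}}}=\big(\kappa(\alpha)\mu^2\big)^{-\frac1{\alpha+2}}.
\]
If $\alpha>1$, there are constants $c,C>0$ such that a.s.
\[
c\le\limsup_{t\to\infty}\frac{|\Cl_0(t)|}{t^{\frac1{\alpha+2}}(\log\log t)^{\frac{\alpha+1}{2\alpha+4}}}\le C .
\]
\end{theorem}

The proofs exhibit an optimal way to build a large cluster in each range. For $\alpha\le-1$, one cluster sweeps up all the others. For $-1\le\alpha\le0$, two clusters sweep towards each other. For $0<\alpha\le1$, many clusters follow a plan. For $\alpha>1$ it is cheaper to move two clusters separately than to move their union. The mass then travels in about $R^{1/(\alpha+1)}$ packets, and the cost of keeping the packets apart is of the same order as the cost of moving them. This balance produces the exponent $\theta$.

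\begin{remark}
The limit law printed in \cite[Theorem 1]{BPS} for $\alpha=0$ has tail exponent $\mu^2x^2/8$, while $\kappa(0)=\frac14$. In that proof the difference of two walks is normalized by $2\sqrt t$. When each walk has total jump rate $1$, the standard deviation of the difference is $\sqrt{2t}$, and with this normalization the two results agree.
\end{remark}

For $\alpha>1$ we obtain the order of the exponent but not its constant, and for $0<\alpha<1$ we have no closed formula for $\kappa$. We also do not prove convergence in distribution.

\begin{open_problem}
For $\alpha>1$, show that $R^{-\theta}\log\PP(|\Cl_0(t)|\ge n)$ converges in the moderate regime.
\end{open_problem}

\begin{open_problem}
Show that $|\Cl_0(t)|/t^{1/(\alpha+2)}$ converges in distribution for every $\alpha>-2$.
\end{open_problem}

The case $\alpha=0$ is exactly solvable \cite{Spouge,BPS}. The sequel \cite{BPSS} to \cite{BPS} treats higher dimensions and the fully occupied line, and rare events in mean field aggregation are computed in \cite{RSZ}. The Brownian analogue of the case $\alpha=0$ is the Arratia flow, for which iterated logarithm bounds on the cluster size are proved in \cite{DGV}. The Brownian analogue of $\alpha=1$ is the modified Arratia flow of Konarovskyi \cite{Kon1}. Its cluster masses at small times are a.s.\ of order $t^{1/3}$ up to powers of $\log\frac1t$ \cite{Kon2}. Konarovskyi and von Renesse \cite{KvR} proved that its small time large deviations are governed by the Wasserstein distance. This predicts our value $\kappa(1)=\frac1{24}$, which is half the squared Wasserstein distance from the uniform law on $[0,1]$ to $\delta_{1/2}$. For $0<\alpha<1$, \eqref{eq:action} is a quadratic and coalescing variant of the branched transport action of \cite{BBS}.

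We borrow several ideas. Comparing a gap with a time changed walk, as in Lemma \ref{lem:small}, is done in \cite{BPS,Kon2}, and linear martingales like those in Proposition \ref{prop:upper} are used for $\alpha=1$ in \cite{KvR}. Lemma \ref{lem:walls} uses polynomial barriers of the kind familiar from \cite{KS}. Proposition \ref{prop:entropy} uses the relation between entropy and drift, see \cite{Follmer}.

\section{Definitions and notations}

Label the particles by $\ZZ$ in increasing order, with label $0$ for the one that starts closest to the origin. Let $X_i(t)$ be the position of particle $i$, and set
\[
Y_i(t)=X_i(t)-X_0(0)-i,\qquad g_i(t)=Y_{i+1}(t)-Y_i(t)\ge0 .
\]
We identify a cluster with its set of labels. Then the cluster $\Cl_i(t)$ of $i$ is the maximal interval containing $i$ on which $Y_\cdot(t)$ is constant. Let $(\F_t)$ be the filtration of the process. Each $Y_i$ is a local martingale with $d\langle Y_i\rangle_t=|\Cl_i(t)|^{-\alpha}dt$. We write
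\[
\gamma=1+\frac\alpha2,\qquad L(t)=(1+t)^{\frac1{\alpha+2}} .
\]
Constants $c,C>0$ may change from line to line. They may depend on $\alpha$, $p$ and on parameters that have been fixed, but not on $n$, $t$ or labels.

The gaps $g_i(0)$ are i.i.d.\ geometric variables of mean $\mu$, except that a term of size at most $2|X_0(0)|$ is added to one of them. Hence, for all $i\in\ZZ$, $n\in\NN$ and $x>0$,
\begin{equation}\label{eq:init}
\EE[Y_{i+n}(0)-Y_i(0)]\le Cn,\qquad
\PP\Big(\max_{0\le k\le n}|Y_{i+k}(0)-Y_i(0)-\mu k|>x\Big)\le Ce^{-c\min\{x,x^2/n\}}.
\end{equation}
We use Freedman's inequality in continuous time (see \cite{DvZ}). If $M$ is a local martingale with $M_0=0$ and jumps bounded by $b$, then
\begin{equation}\label{eq:freedman}
\PP\big(\exists s:\ |M_s|\ge x,\ \langle M\rangle_s\le V\big)\le2\exp\Big(-\frac{x^2}{2(V+bx)}\Big).
\end{equation}

All our lower bounds on the upper tail come from pushing particles with moving walls. Fix $0\le s_0<t$ and a finite set $U$ of labels. A \emph{wall} for $u\in U$ consists of an $\F_{s_0}$-measurable absolutely continuous function $w_u$ on $[s_0,t]$, a sign $e_u$, and a stopping time $\zeta_u\ge s_0$. We call it a \emph{left wall} if $e_u=1$ and a \emph{right wall} if $e_u=-1$. The label $u$ is \emph{held} during $[s_0,\zeta_u)$ and is \emph{released} at time $\zeta_u$. Put $d_u=e_u(Y_u-w_u)$. A \emph{failure} occurs when $d_u\le0$ for a held label $u$.

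\begin{lemma}\label{lem:walls}
Let $q\ge3$, $\Delta\ge2q^2$, $\rho\ge0$, $0<d\le D$, and let $\phi\ge0$ be a deterministic integrable function. Suppose that on an event $E\in\F_{s_0}$ we have $d_u(s_0)\ge d$ for all $u\in U$, and that the following hold before the first failure.
\begin{enumerate}
\item[(W1)] $d_u\le D$ for every held $u$.
\item[(W2)] $\frac12\sum_{u\text{ held}}|\Cl_u|^\alpha(e_u\dot w_u)_+^2\le\phi$ at almost every time.
\item[(W3)] If a cluster $\Cl$ contains held labels of both signs, then it contains exactly two held labels $u,v$, and $d_u+d_v\ge\Delta$, $|\Cl|^{-\alpha}\le\rho$.
\end{enumerate}
Then, on $E$,
\[
\PP(\text{no failure by time }t\mid\F_{s_0})\ge\Big(\frac d{D+1}\Big)^{q|U|}\exp\Big(-\frac q{q-2}\int_{s_0}^t\phi-\frac{2q^4|U|\rho t}{\Delta^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Psi=\prod_{u\text{ held}}\big((d_u)_+/(D+1)\big)^q$, stopped at the first failure. By (W1) each factor is at most $1$, even just after a jump. So $0\le\Psi\le1$, a release does not decrease $\Psi$, and $\Psi=0$ after a failure. We bound the drift of $\Psi$ from below, ignoring releases.

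For $x\ge0$ let $A(x)=(1+x)^q$, $B(x)=(1-x)_+^q$ and $T(x)=A(x)+B(x)-2$. Convexity of $y\mapsto y_+^{q-2}$ gives $T''\ge2q(q-1)$, so $T(x)\ge q(q-1)x^2$. Put $x_u=1/d_u$. The jumps of a cluster $\Cl$ contribute $\frac12|\Cl|^{-\alpha}\Sigma_\Cl\Psi$ to the drift, where $\Sigma_\Cl+2$ is the sum of the factors by which its two possible jumps multiply $\Psi$. If all held labels in $\Cl$ have the same sign, then
\[
\Sigma_\Cl=\prod_uA(x_u)+\prod_uB(x_u)-2\ge\sum_uT(x_u)\ge q(q-2)\sum_ux_u^2 .
\]
Otherwise there are two held labels. Call their values $x\ge z$, so that $z\le2/\Delta\le q^{-2}$. Bernoulli's inequality gives $A(z)\ge1+qz$, $B(z)\ge1-qz$ and $A(x)-B(x)\le T(x)+2qx$. Therefore
\begin{align*}
\Sigma_\Cl=A(x)B(z)+B(x)A(z)-2&\ge(1-qz)T(x)-2q^2xz\\
&\ge(q-1)^2x^2-x^2-q^4z^2\ \ge\ q(q-2)(x^2+z^2)-\frac{8q^4}{\Delta^2}.
\end{align*}
The motion of $w_u$ contributes at least $-qv_ux_u\Psi$, where $v_u=(e_u\dot w_u)_+$, and
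\[
\tfrac12|\Cl_u|^{-\alpha}q(q-2)x_u^2-qv_ux_u\ge-\frac q{q-2}\cdot\frac12|\Cl_u|^\alpha v_u^2 .
\]
At most $|U|/2$ clusters contain both signs. It follows that
\[
\Psi_s\exp\Big(\int_{s_0}^s\Big(\frac q{q-2}\phi+\frac{2q^4|U|\rho}{\Delta^2}\Big)\Big)
\]
is a bounded local submartingale, and hence a submartingale. The probability of no failure is at least $\EE[\Psi_t\mid\F_{s_0}]$, which proves the lemma.
\end{proof}

\section{Growth bounds for $\alpha>-2$}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For all $i\in\ZZ$, $t>0$ and $n\in\NN$, $\ \PP(|\Cl_i(t)|\ge n)\le Ce^{-c\min\{n,R^\theta\}}$.
\end{proposition}

To form a cluster of size $n$, a positive fraction of $n$ particles must travel a distance of order $n$. For $\alpha\le1$ it suffices to apply \eqref{eq:freedman} to the sum of their positions. For $\alpha>1$ the variance of this sum is dominated by light clusters, so we first show that little mass can travel in light clusters. The reason is that many light clusters create many short gaps, and a short gap is unlikely to survive many jumps.

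\begin{lemma}\label{lem:gaps}
Let $a<b$ be labels, let $\ell\ge1$, and set
\[
\Gamma_\ell=\int_0^\infty\sum_{a\le i<b}|\Cl_i(s)|^{-\alpha}\ind\{0<g_i(s)\le\ell\}\,ds .
\]
Then $\EE\big[\exp(\Gamma_\ell/(24\ell^2))\mid\F_0\big]\le\exp\big((Y_b(0)-Y_a(0))/\ell\big)$.
\end{lemma}

\begin{proof}
Let $f(g)=2-e^{-g/\ell}$ and $\Pi=\prod_{a\le i<b}f(g_i)^{1/2}$. For $g\ge1$,
\[
\frac{f(g+1)+f(g-1)-2f(g)}{f(g)}\le-\frac{\ind\{g\le\ell\}}{2e\ell^2}.
\]
A jump changes at most two gaps. If it multiplies the corresponding values of $f$ by $x$ and $z$, then it multiplies $\Pi$ by $\sqrt{xz}\le1+\frac12(x-1)+\frac12(z-1)$. Hence the drift of $\Pi$ is at most
\[
\Pi\sum_{i:\,g_i>0}\frac{|\Cl_i|^{-\alpha}+|\Cl_{i+1}|^{-\alpha}}4\cdot\frac{f(g_i+1)+f(g_i-1)-2f(g_i)}{f(g_i)}
\le-\frac{\Pi}{24\ell^2}\sum_i|\Cl_i|^{-\alpha}\ind\{0<g_i\le\ell\}.
\]
So if $\Gamma_\ell(s)$ denotes the integral up to time $s$, then $\Pi_s\exp(\Gamma_\ell(s)/(24\ell^2))$ is a supermartingale. It remains to note that $\Pi\ge1$ and $f(g)\le e^{g/\ell}$.
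\end{proof}

Given $m,\delta>0$ and $n$, let $\sigma_u=\inf\{s:|\Cl_u(s)|>m\}$. We say that $u$ \emph{strays} if $|Y_u(s)-Y_u(0)|\ge\delta n$ for some $s\le\sigma_u$. Note that time plays no role in the next bound.

\begin{lemma}\label{lem:light}
Fix $\alpha>0$, $\delta\in(0,1)$ and $W\ge1$. Let $K\ge1$, $m=n/K$, and let $J=[a,b]$ be an interval of labels. On the event $\{Y_b(0)-Y_a(0)\le Wn\}$,
\[
\PP(\text{more than $\delta n$ labels of $J$ stray}\mid\F_0)\le Ce^{-cK^2}.
\]
\end{lemma}

\begin{proof}
If $m<1$ no label strays. We may therefore assume that $m\ge1$, and also that $K$ is large. For the integers $j\ge0$ with $m_j:=2^{-j}m\ge1$, put
\[
k_j=\frac\delta8K2^{j/2},\qquad \ell_j=\frac{4(W+2)n}{k_j}.
\]
Then $4\le k_j\le n$, $\ell_j\ge1$, and $\sum_jk_jm_j\le\delta n/2$.

All labels of $J$ start out \emph{active}. At time $0$ and after each jump we retire labels, permanently, until none of the following rules applies.
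\begin{enumerate}
\item[(i)] Retire $u$ if $|\Cl_u|>m$ or $|Y_u-Y_u(0)|\ge\delta n$.
\item[(ii)] Let $N_j$ be the number of clusters of size at most $m_j$ that contain an active label. If $0<N_j\le k_j$, retire all labels in these clusters.
\end{enumerate}
Clusters only grow, so rule (ii) is used at most once for each $j$. Thus it retires at most $\delta n/2$ labels in total.

We first bound
\[
\Theta=\int_0^\infty\sum_{\Cl\text{ contains an active label}}|\Cl|^{-\alpha}\,ds\ \le\ 2^\alpha\sum_jm_j^{-\alpha}\int_0^\infty N_j\,ds .
\]
Suppose that $N_j>0$, so that $N_j>k_j$. Consider the gap to the right of each of the $N_j$ clusters, except for the last one. These gaps lie between active labels, so their sum is at most $(W+2)n$, and at most $k_j/4$ of them exceed $\ell_j$. Hence at least $N_j/2$ of them lie in $(0,\ell_j]$. The cluster to the left of each has rate at least $m_j^{-\alpha}$. This shows that $\Theta\le2^{\alpha+1}\sum_j\Gamma_{\ell_j}$.

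Since $Wn/\ell_j\le k_j\le K^22^{j/2}$, Lemma \ref{lem:gaps} gives
\[
\PP\big(\Gamma_{\ell_j}>48\ell_j^2K^22^{j/2}\mid\F_0\big)\le\exp(-K^22^{j/2}).
\]
Here $\ell_j^2K^22^{j/2}\le Cn^22^{-j/2}$. Summing over $j$, we find $C_1$ such that
\begin{equation}\label{eq:Theta}
\PP(\Theta>C_1n^2\mid\F_0)\le Ce^{-K^2}.
\end{equation}

Now let $S=\sum_{u\in J}(Y_u-Y_u(0))^2$, where each term is stopped when its label retires. A cluster contains at most $m$ active labels. So the compensator of $S$ is at most $m\Theta$, the jumps of $S$ are at most $3mn$, and its martingale part $M$ has $\langle M\rangle_\infty\le9m^2n^2\Theta$.

If more than $\delta n$ labels stray, then at least $\delta n/2$ of them are not retired by rule (ii), and $S$ reaches $\delta^3n^3/2$. If also $\Theta\le C_1n^2$, then the compensator is at most $C_1n^3/K\le\delta^3n^3/4$, so $M$ reaches $\delta^3n^3/4$. By \eqref{eq:freedman} this has probability at most
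\[
2\exp\Big(-\frac{cn^6}{m^2n^4+mn^4}\Big)\le2e^{-cK^2}.
\]
Together with \eqref{eq:Theta} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume that $n$ and $R$ are large. Doubling $n$ multiplies $\min\{n,R^\theta\}$ by at least a fixed factor greater than $1$, and clusters are finite. So it is enough to bound the probability of $\{n\le|\Cl_i(t)|<2n\}$.

Let $k=\lfloor n/6\rfloor$. On this event $\Cl_i(t)$ contains $[i,i+3k)$ or $(i-3k,i]$. Fix one of these intervals $J$, and let $J_1,J_2,J_3$ be its consecutive thirds. By \eqref{eq:init}, outside an event of probability $Ce^{-cn}$, the values of $Y_\cdot(0)$ on $J$ span at most $(\mu+1)n$, and those on $J_3$ exceed those on $J_1$ by at least $\mu k/2$.

Fix $\delta>0$ so small that $\delta n\le\min\{k/2,\mu k/8\}$. If $\alpha\le1$, take $m=\frac12$, so that $\sigma_u=0$ and no label strays. If $\alpha>1$, take $m=n/K$ with $K=R^{1/(\alpha+1)}$, so that $K^2=R^\theta$. By Lemma \ref{lem:light}, outside a further event of probability $Ce^{-cR^\theta}$ at most $\delta n$ labels of $J$ stray. Whether $u$ strays is known at time $\sigma_u$, so
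\[
M^{r}_s=\sum_{u\in J_r}\ind\{u\text{ does not stray}\}\big(Y_u(s)-Y_u(s\wedge\sigma_u)\big),\qquad r=1,3,
\]
are local martingales. Their jumps are at most $n$.

Suppose that $J\subset\Cl_i(t)$, that $n\le|\Cl_i(t)|<2n$, and that neither exceptional event occurs. The value $Y_i(t)$ is at least $\mu k/4$ above all initial values on $J_1$, or at least $\mu k/4$ below all initial values on $J_3$. Hence $|M^r_t|\ge\mu k^2/16$ for $r=1$ or $r=3$. All clusters meeting $J$ have had size less than $2n$, so
\[
\langle M^r\rangle_t\le\int_0^t\sum_{\Cl:\,|\Cl|>m}|\Cl\cap J|\,|\Cl|^{1-\alpha}ds\le
\begin{cases}tn(2n)^{1-\alpha},&\alpha\le1,\\ tn\,m^{1-\alpha},&\alpha>1.\end{cases}
\]
In both cases this is at most $Cn^4/R^\theta$. Now \eqref{eq:freedman} completes the proof.
\end{proof}

\subsection{Lower bound}

The next lemma contains \eqref{eq:small}. Its second part will allow us to start the walls at a positive time.

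\begin{lemma}\label{lem:small}
For all $i\in\ZZ$, $t>0$ and $x>0$,
\[
\PP(|\Cl_i(t)|\le x)\le\frac{Cx^\gamma}{\sqrt t},\qquad
\PP\big(|Y_i(t)-Y_i(0)|>xL(t)\big)\le\frac C{\sqrt x}.
\]
\end{lemma}

\begin{proof}
For $k\in\NN$ let $T_k=\int_0^\infty|\Cl_i(s)|^{-\alpha}\ind\{|\Cl_i(s)|\le k\}ds$. The process $Z=Y_{i+k}-Y_i$ is a nonnegative local martingale with jumps $\pm1$, and $T_k\le\langle Z\rangle_\infty$. Let $y\ge1$ and stop $Z$ when it is at least $h=\lceil\sqrt y\rceil$. Given $\F_0$, it is stopped with probability at most $Z_0/h$, and the stopped process has expected bracket at most $hZ_0$. By \eqref{eq:init} and Markov's inequality,
\begin{equation}\label{eq:Tk}
\PP(T_k>y)\le Ck/\sqrt y .
\end{equation}
This holds trivially for $0<y<1$ as well.

The time that $|\Cl_i|$ spends in $(2^{j-1},2^j]$ is at most $C2^{j\alpha}T_{2^j}$. If $|\Cl_i(t)|\le2^l$, then for some $0\le j\le l$ this time exceeds $ct2^{-\gamma(l-j)}$. Hence
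\[
\PP(|\Cl_i(t)|\le2^l)\le\frac C{\sqrt t}\sum_{j\le l}2^{\gamma j}2^{\gamma(l-j)/2}\le\frac{C2^{\gamma l}}{\sqrt t},
\]
which gives the first claim.

For the second claim let $L=L(t)$ and $x\ge2$. By stopping and Chebyshev's inequality, the probability is at most $x^{-1}+\PP(\langle Y_i\rangle_t>xL^2)$. If $\alpha\ge0$, then $\langle Y_i\rangle_t\le T_{\lceil L\rceil}+L^2$ and we use \eqref{eq:Tk}. If $\alpha<0$, then $\langle Y_i\rangle_t>xL^2$ implies $|\Cl_i(t)|>x^{1/|\alpha|}L$, and we use Proposition \ref{prop:upper}.
\end{proof}

\section{Building a large cluster}

In this section $(n,t)$ is in the moderate regime and
\[
s_0=\lfloor t/R^4\rfloor .
\]
We call a number $\bar\kappa$ \emph{attainable} if for every $\ep>0$, with probability tending to $1$,
\begin{equation}\label{eq:attain}
\PP\big(|\Cl_0(t)|\ge n\mid\F_{s_0}\big)\ge\exp\big(-(\bar\kappa+\ep)R^\theta\big).
\end{equation}
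An infimum of attainable numbers is attainable. The conditioning is needed only for Theorem \ref{thm:lil}.

\subsection{$\alpha>1$}

\begin{proposition}\label{prop:belt}
For $\alpha>1$, some finite number is attainable.
\end{proposition}

We place $K$ packets in disjoint boxes and move the boxes in parallel towards particle $0$, which absorbs them one after the other. Moving the packets costs $RK^{1-\alpha}$, and confining them to their boxes costs $K^{\alpha+3}/R$. Both costs are $K^2$ when $K^{\alpha+1}=R$.

\begin{proof}
Let $K=\lceil R^{1/(\alpha+1)}\rceil$ and $m=\lceil n/K\rceil$. Let $E$ be the event that $|Y_{jm}(s_0)-\mu jm|\le\mu m/8$ for $0\le j\le2K+2$. We have $m^2/n\to\infty$. Also, either $s_0=0$ or $L(s_0)\le CnR^{-5/(\alpha+2)}$. So \eqref{eq:init} and Lemma \ref{lem:small} give
\[
\PP(E^c)\le o(1)+C\big(K^3R^{-5/(\alpha+2)}\big)^{1/2}\to0,
\]
since $\frac3{\alpha+1}<\frac5{\alpha+2}$.

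We give the positions of the walls in units of $\mu m$. Let $x(s)$ increase linearly from $0$ to $2K+1$ during $[s_0,t]$. Label $0$ has a fixed left wall at $-\frac14$. For $1\le j\le K$, the label $a_j=(2j-1)m$ has a left wall at $2j-\frac54-x(s)$, and the label $b_j=2jm$ has a right wall at $2j+\frac14-x(s)$. The labels $a_{K+1},b_{K+1}$ have fixed walls, given by the same formulas with $x=0$. A label other than $0$ is released when it joins $\Cl_0$, and all labels are released when $b_K$ joins $\Cl_0$.

At time $t$ the wall of $b_K$ is to the left of the wall of $0$, while $Y_0\le Y_{b_K}$. So if there is no failure, these labels have been released, and $|\Cl_0(t)|\ge n$.

We check the conditions of Lemma \ref{lem:walls} on $E$, with $q=3$. Before failure, all held labels lie between the walls of $0$ and $b_{K+1}$, so we can take $d=\mu m/8$ and $D=CKm$. Put $b_0=0$. A held label of the $j$th pair is not in the cluster of $b_{j-1}$. Indeed, either $b_{j-1}\in\Cl_0$, or $b_{j-1}$ and $a_j$ are both held and their walls separate them. For the same reason, if $j\le K$, it is not in the cluster of $a_{j+1}$. Thus every held label with a moving wall lies in a cluster of size at most $3m$, and (W2) holds with
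\[
\int\phi\le CKm^\alpha n^2/t\le CK^{1-\alpha}R\le CK^2 .
\]
A cluster with held labels of both signs contains exactly one pair $a_j,b_j$. So (W3) holds with $\Delta=\frac32\mu m$ and $\rho=m^{-\alpha}$, and $|U|\rho t/\Delta^2\le CK^{\alpha+3}/R\le CK^2$. The lemma gives the lower bound $(c/K)^{CK}e^{-CK^2}\ge e^{-CR^\theta}$.
\end{proof}

\subsection{$0<\alpha\le1$}

\begin{proposition}\label{prop:plan}
For $0<\alpha\le1$ and every $N$, the number $\mu^2N^{-\alpha-2}\big(\sqrt{I_N}+\sqrt{N/2}\big)^2$ is attainable.
\end{proposition}

We first compress each of $N$ blocks of particles into a narrow box, and then let the boxes follow a plan.

\begin{proof}
Fix a plan with action $I$. Truncating its paths to $[1,N]$ does not increase the action, so we assume that they stay in $[1,N]$. Fix a small $\eta>0$ and let $m=\lceil n/N\rceil$. For $0\le j\le N+1$ put
\[
a_j=(j-1)(m+\lceil3\eta m\rceil),\qquad b_j=a_j+m .
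\]
In units of $\mu m$, we give $a_j$ a left wall at $z_j^-+3\eta(j-1)-\eta$, and $b_j$ a right wall at $z_j^++3\eta(j-1)+\eta$. At time $s_0$ we set $z_j^-=j-1$ and $z_j^+=j$. By \eqref{eq:init} and Lemma \ref{lem:small}, the event $E$ that all $d_u(s_0)\ge\eta\mu m/2$ has probability tending to $1$.

The walls with $j=0$ and $j=N+1$ stay fixed. The others move in three phases, of lengths $t_1$, $t_2$ and $t_3=\eta t$, where $t_1+t_2+t_3=t-s_0$.
\begin{enumerate}
\item Each $z_j^-$ increases linearly from $j-1$ to $j$.
\item Both $z_j^-$ and $z_j^+$ follow $y_j$, with time rescaled linearly. For $1\le j<N$, the labels $b_j$ and $a_{j+1}$ are released at the time corresponding to $\tau_j$.
\item $z_1^-$ increases linearly by $3\eta N$.
\end{enumerate}
In addition, all labels are released when $a_1=0$ and $b_N$ are in the same cluster. The walls of these two labels have crossed by time $t$. So if there is no failure, then $|\Cl_0(t)|>b_N\ge n$.

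Condition (W1) holds with $D=Cm$. While $b_j$ and $a_{j+1}$ are held, their walls separate them. So the held labels other than those with fixed indices $0,N+1$ are the two extreme labels of each group $G$, and for large $m$ their clusters have size at most $(1+7\eta)|G|m$. Here the groups are singletons in the first phase, and there is one group in the third. It also follows that (W3) holds with $\Delta=2\eta\mu m$ and $\rho=m^{-\alpha}$, so that $\rho t/\Delta^2\le C/R$.

At each time, at most one of the two walls of a group has $e_u\dot w_u>0$. Since $\alpha>0$, (W2) holds with
\[
\int\phi=(1+7\eta)^\alpha\mu^2m^{\alpha+2}\Big(\frac N{2t_1}+\frac I{t_2}+\frac{N^\alpha(3\eta N)^2}{2\eta t}\Big).
\]
Choose $t_1:t_2=\sqrt{N/2}:\sqrt{I+\eta}$. The first two terms in the bracket then add up to at most $(\sqrt{N/2}+\sqrt{I+\eta})^2/(t_1+t_2)$. The prefactor in Lemma \ref{lem:walls} is bounded below. We conclude by letting $q\to\infty$, $\eta\to0$ and $I\to I_N$.
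\end{proof}

\subsection{$-2<\alpha\le0$}

\begin{proposition}\label{prop:sweep}
For $-2<\alpha\le0$, the number $\mu^2\kappa(\alpha)$ is attainable.
\end{proposition}

We push the particles $0$ and $n$ towards each other. Heavy clusters are now cheaper to push, so we need lower bounds on the sizes. We get them by putting fixed walls behind a geometric sequence of labels along the way.

\begin{proof}
Let $\beta=1$ if $\alpha\le-1$, and $\beta=\frac12$ otherwise. Then
\begin{equation}\label{eq:beta}
\kappa(\alpha)=\frac{\beta^{2\gamma}+(1-\beta)^{2\gamma}}{2\gamma^2}.
\end{equation}
Fix a small $\ep>0$. Let $L=L(s_0)$, $\lambda=\log R$ and $k_j=\lceil\lambda L(1+\ep)^j\rceil$ for $j\ge0$. For large $R$,
\[
nR^{-5/(\alpha+2)}\le L\le CnR^{-1/(\alpha+2)},\qquad k_{j+1}\le(1+2\ep)k_j .
\]
The \emph{left markers} are the labels $k_j\le(1-5\ep)\beta n$. The \emph{right markers} are the labels $n-k_j$ with $k_j\le(1-5\ep)(1-\beta)n$. There are $O(\log R)$ markers.

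Let $E$ be the event that $|\Cl_0(s_0)|\ge L/\lambda$, $|\Cl_n(s_0)|\ge L/\lambda$, and
\[
|Y_v(s_0)-Y_u(s_0)-\mu(v-u)|\le\ep\mu(v-u)
\]
for $(u,v)=(0,n)$, $(0,k_j)$ and $(n-k_j,n)$, for all $j\ge0$. By \eqref{eq:init} and Lemma \ref{lem:small},
\[
\PP(E^c)\le C\lambda^{-\gamma}+C\sum_{k\in\{n,k_0,k_1,\dots\}}\big(e^{-ck}+\sqrt{L/k}\big)\to0 .
\]

Label $0$ has a left wall at $Y_0(s_0)+\mu x(s)$, where $x$ increases from $-k_0$ to $(1+\ep)\beta n$ at a speed chosen below. A left marker $k_j$ has a fixed right wall at $Y_0(s_0)+(1+2\ep)\mu k_j$, and is released when it joins $\Cl_0$. Label $n$ and the right markers are treated in the mirror image way, with $Y_n(s_0)$ and $1-\beta$ in place of $Y_0(s_0)$ and $\beta$. All labels are released when $n\in\Cl_0$. On $E$ the walls of $0$ and $n$ have met by time $t$. So if there is no failure, then $|\Cl_0(t)|\ge n$.

On $E$, the walls of the left markers are to the left of the walls of the right markers. Together with the release rules, this shows that before failure no cluster contains held labels of both signs. So (W3) holds with $\rho=0$. We can take $d=\ep\mu k_0$ and $D=Cn$, and then the prefactor in Lemma \ref{lem:walls} is $e^{-O(\log^2R)}$.

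It remains to check (W2). Before failure, a left marker $k_j$ with $(1+2\ep)k_j\le x(s)$ must have joined $\Cl_0$. Taking the largest such marker, we get $|\Cl_0(s)|\ge M(x(s))$, where
\[
M(x)=L/\lambda\quad\text{for }x<2k_0,\qquad M(x)=(1-8\ep)x\quad\text{for }x\ge2k_0 .
\]
Since $k_0(L/\lambda)^{\alpha/2}\le C\lambda^2L^\gamma=o(n^\gamma)$, we have
\[
\Lambda:=\int_{-k_0}^{(1+\ep)\beta n}M(x)^{\alpha/2}dx\le\big(\beta^\gamma+O(\ep)+o(1)\big)\frac{n^\gamma}\gamma .
\]
Choose the speed so that $M(x)^{\alpha/2}\dot x=\Lambda/(t-s_0)$. As $\alpha\le0$, label $0$ contributes at most $\mu^2\Lambda^2/(2(t-s_0))$ to $\int\phi$. The same holds for label $n$, with $1-\beta$ in place of $\beta$. By \eqref{eq:beta},
\[
\int\phi\le\big(\mu^2\kappa(\alpha)+O(\ep)+o(1)\big)R .
\]
Apply Lemma \ref{lem:walls} and let $q\to\infty$, $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
By Proposition \ref{prop:upper} and Lemma \ref{lem:small}, only the lower bound in \eqref{eq:tail} remains. By Propositions \ref{prop:belt}--\ref{prop:sweep} there are $R_0,\ep_0>0$ such that it holds whenever $R\ge R_0$ and $R^\theta\le\ep_0n$. If $R^\theta>\ep_0n$, we use $\PP(|\Cl_0(0)|\ge n)\ge p^n$. Finally, if $R<R_0$, let $n'>n$ be the least integer with $R(n',t)\ge R_0$. Then $R(n',t)\le2^{\alpha+2}R_0$, and the previous cases give $\PP(|\Cl_0(t)|\ge n')\ge c$.
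\end{proof}

\section{Exact tail constant for $-2<\alpha\le1$}

\subsection{Upper bound}

\begin{proposition}\label{prop:entropy}
Let $-2<\alpha\le1$ and $N\in\NN$. In the moderate regime,
\[
\liminf\frac{-\log\PP(|\Cl_0(t)|\ge n)}{\mu^2R}\ge N^{-\alpha-2}\inf_{N'\ge N}I_{N'} .
\]
\end{proposition}

Conditioning on a large cluster gives the clusters drifts, whose energy is bounded by minus the logarithm of the probability. We follow the drifts of equally spaced labels and show that they almost form a plan. Shifting these labels at random lets us compare the action of the plan with the energy, without losing a constant factor.

\begin{proof}
\emph{Step 1: approximate plans.} Define an $\eta$-plan in the same way as a plan, but require only that $y_j\le y_{j+1}+\eta$, and that on $[\tau_j,1]$ the difference $y_{j+1}-y_j$ is a constant in $[-\eta,\eta]$. Its action is still given by \eqref{eq:action}. Let $I_N(\eta)$ be the infimum. Then
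\begin{equation}\label{eq:lsc}
\lim_{\eta\to0}I_N(\eta)=I_N .
\end{equation}
Indeed, take almost optimal $\eta$-plans with $\eta\to0$. Along a subsequence, the times $\tau_j$ converge, and the paths converge uniformly and weakly in $H^1$. The limit is a plan. On a compact time interval which avoids the limiting times $\tau_j$, the groups are eventually those of the limit. So \eqref{eq:lsc} follows from weak lower semicontinuity.

\emph{Step 2: the drifts.} By Theorem \ref{thm:tail} we can fix an integer $B$ such that the event $A=\{n\le|\Cl_0(t)|<Bn\}$ eventually has $\PP(A)\ge\frac12\PP(|\Cl_0(t)|\ge n)$. Let $H=-\log\PP(A)$ and $\QQ=\PP(\,\cdot\mid A)$. Then $H\le CR=o(n)$.

Let $J=[-Bn,Bn]$. Take $m=nR^{-2/3}$ if $\alpha>0$, and $m=\frac12$ if $\alpha\le0$. In the rest of the proof, $\Cl$ ranges over the finitely many intervals in $J$ with $|\Cl|>m$. For these intervals,
\begin{equation}\label{eq:slow}
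t\max_\Cl|\Cl|^{-\alpha}\le Cn^2R^{-1/3}=o(n^2).
\end{equation}
Let $r_\Cl(s)=|\Cl|^{-\alpha}$ if $\Cl$ is a cluster at time $s-$, and $r_\Cl(s)=0$ otherwise. Let $N_\Cl^\pm$ count the jumps of the cluster $\Cl$ to the right and to the left. These processes have $\PP$-intensity $r_\Cl/2$. Since $\QQ\ll\PP$, Girsanov's theorem for point processes \cite[Theorem III.3.17]{JS} shows that they have predictable $\QQ$-intensities $\lambda_\Cl^\pm$, which vanish when $r_\Cl=0$.

For bounded predictable $f_\Cl^\pm$, the variable
\[
Z=\sum_{\Cl,\pm}\int_0^t\Big(f_\Cl^\pm\,dN_\Cl^\pm-\frac{r_\Cl}2\big(e^{f_\Cl^\pm}-1\big)ds\Big)
\]
satisfies $\EE e^Z\le1$. By Jensen's inequality $\EE_\QQ Z\le\log\EE_\QQ e^Z\le H$, that is,
\begin{equation}\label{eq:DV}
\EE_\QQ\sum_{\Cl,\pm}\int_0^t\Big(f_\Cl^\pm\lambda_\Cl^\pm-\frac{r_\Cl}2\big(e^{f_\Cl^\pm}-1\big)\Big)ds\le H .
\end{equation}
Fix $\ep\in(0,1)$. Let $b_\Cl=\lambda_\Cl^+-\lambda_\Cl^-$, and let $v_\Cl$ be $b_\Cl$ truncated to $[-\ep r_\Cl,\ep r_\Cl]$. Take $f_\Cl^\pm=\pm|\Cl|^\alpha v_\Cl$ in \eqref{eq:DV}. Since $\cosh f-1\le(1+\ep)f^2/2$ for $|f|\le\ep$, we obtain
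\begin{equation}\label{eq:energy}
\EE_\QQ\sum_\Cl\int_0^t\Big(\frac{1-\ep}2|\Cl|^\alpha v_\Cl^2+\ep|b_\Cl-v_\Cl|\Big)ds\le H .
\end{equation}

For $u\in J$ consider the $\QQ$-martingale $M_u(s)=\sum_{\Cl\ni u}\big(N_\Cl^+(s)-N_\Cl^-(s)-\int_0^sb_\Cl\big)$. Taking $f_\Cl^\pm=\ind\{u\in\Cl\}$ in \eqref{eq:DV} and using \eqref{eq:slow} gives $\EE_\QQ\langle M_u\rangle_t=o(n^2)$. By Doob's inequality,
\begin{equation}\label{eq:noise}
\max_{u\in J}\EE_\QQ\sup_{s\le t}M_u(s)^2=o(n^2).
\end{equation}
Under $\QQ$ we have $\Cl_0(t)\subset J$. So for $u\in\Cl_0(t)$ and $s\le t$,
\begin{equation}\label{eq:decomp}
Y_u(s)=Y_u(s\wedge\sigma_u)+M_u(s)+\int_0^s\sum_{\Cl\ni u}b_\Cl .
\end{equation}

\emph{Step 3: extracting a plan.} Let $h=\lfloor n/N\rfloor$. Extend $\QQ$ by an independent variable $\xi$, uniform on $\{0,\dots,h-1\}$, and let $U=(\xi+h\ZZ)\cap J$. Let $u_1<\dots<u_{N'}$ be the elements of $U\cap\Cl_0(t)$. Then $N\le N'\le|U|\le C$.

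Fix $\delta>0$. By \eqref{eq:init} and Lemma \ref{lem:light}, outside an event of $\PP$-probability $Ce^{-cn}+Ce^{-cR^{4/3}}$, we have $|Y_u(0)-\mu u|\le\delta n$ on $J$ and at most $\delta n$ labels of $J$ stray. (For $\alpha\le0$ no label strays.) Since $\QQ\le e^{CR}\PP$, the exceptional event has $\QQ$-probability tending to $0$. Outside it, the probability over $\xi$ that $U$ contains a label that strays is at most $\delta n/h$. As $\delta$ is arbitrary, \eqref{eq:energy}, \eqref{eq:noise} and \eqref{eq:decomp} imply that
\[
\frac1n\max_{j\le N'}\sup_{s\le t}\Big|Y_{u_j}(s)-\mu u_j-\int_0^s\sum_{\Cl\ni u_j}v_\Cl\Big|\to0\qquad\text{in $\QQ$-probability.}
\]
Set
\[
y_j(s)=j+\frac1{\mu h}\int_0^{st}\sum_{\Cl\ni u_j}v_\Cl,\qquad 0\le s\le1,
\]
and let $t\tau_j$ be the time at which $u_j$ and $u_{j+1}$ merge. For each $\eta>0$, this is an $\eta$-plan with $\QQ$-probability tending to $1$. With the convention $\omega(0)=0$, its action is at most
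\[
\mathcal A=\frac t{2\mu^2h^2}\sum_\Cl\omega(|\Cl\cap U|)\int_0^tv_\Cl^2\,ds .
\]
By \eqref{eq:lsc}, $\liminf\EE_\QQ\mathcal A\ge\inf_{N'\ge N}I_{N'}$.

On the other hand, the average of $\omega(|\Cl\cap U|)$ over $\xi$ is at most $(|\Cl|/h)^\alpha$. For $0<\alpha\le1$ this is Jensen's inequality, because $|\Cl\cap U|$ has mean $|\Cl|/h$. For $\alpha\le0$ it holds because $|\Cl|\le(|\Cl\cap U|+1)h$. So by \eqref{eq:energy},
\[
\EE_\QQ\mathcal A\le\frac{tH}{(1-\ep)\mu^2h^{\alpha+2}}=(1+o(1))\frac{N^{\alpha+2}H}{(1-\ep)\mu^2R}.
\]
Letting $\ep\to0$ completes the proof.
\end{proof}

\subsection{The variational problem}

\begin{lemma}\label{lem:var}
For $-2<\alpha\le0$, $\ \liminf_{N\to\infty}I_N/N^{\alpha+2}\ge\kappa(\alpha)$.
\end{lemma}

For $\alpha>-1$ we use the cost of the two sweeping clusters as a potential. For $\alpha\le-1$ the initial value of this potential is too large, and we compare with an exponent slightly above $-1$.

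\begin{proof}
Fix a plan with $N$ atoms. For $\nu>0$ let
\[
\Lambda_\nu(s)=\int_0^s\Big(\sum_G(|G|+1)^{2\nu-2}\dot y_G^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality the action is at least $\frac12\Lambda_\gamma(1)^2$. Fix $\nu\in(\frac12,1]$ with $\nu\ge\gamma$. For a group $G=[i,j]$ put $a=i-1$ and $b=j+1$, so that $b-a=|G|+1$, and define
\[
F_G(y)=\frac1\nu\Big((y-a)_+^{2\nu}+(b-y)_+^{2\nu}\Big)^{1/2}.
\]
With $c_\nu=2^{1/2-\nu}/\nu$, and for adjacent groups $G,G'$, we claim that
\begin{equation}\label{eq:F}
F_G\ge c_\nu(|G|+1)^\nu,\qquad F_{G\cup G'}^2\le F_G^2+F_{G'}^2,\qquad|F_G'|\le(|G|+1)^{\nu-1}.
\end{equation}
The first inequality follows from convexity. The second is immediate, and so is the third for $y\notin[a,b]$. For $y\in[a,b]$, rescale so that $b-a=1$, and let $x\ge z$ be the distances from $y$ to the endpoints. The number $x^{2\nu-1}-z^{2\nu-1}$ is at most $x^{2\nu-1}$, and also at most $1-z=x$. Hence
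\[
|F_G'|^2=\frac{(x^{2\nu-1}-z^{2\nu-1})^2}{x^{2\nu}+z^{2\nu}}\le1,
\]
which proves \eqref{eq:F}.

By \eqref{eq:F}, the quantity $(\sum_GF_G(y_G)^2)^{1/2}$ does not increase at the times $\tau_j$, and between them its derivative is at most $\dot\Lambda_\nu$. It starts at $\sqrt{2N}/\nu$. So with $M(s)=\max_G(|G|+1)$,
\[
M(s)^\nu\le Z(s):=\frac{\Lambda_\nu(s)+\sqrt{2N}/\nu}{c_\nu}.
\]
Since $\gamma\le\nu$, it follows that $\dot\Lambda_\gamma\ge M^{\gamma-\nu}\dot\Lambda_\nu\ge c_\nu Z^{\gamma/\nu-1}\dot Z$. We integrate this and use $Z(1)\ge N^\nu$, $Z(0)\le C\sqrt N$, to get
\[
\Lambda_\gamma(1)\ge\frac{2^{1/2-\nu}}\gamma\big(N^\gamma-CN^{\gamma/(2\nu)}\big).
\]
As $2\nu>1$, this gives $\liminf I_N/N^{2\gamma}\ge2^{-2\nu}/\gamma^2$. The right hand side equals $\kappa(\alpha)$ for $\nu=\gamma$ when $\alpha>-1$. When $\alpha\le-1$ it tends to $\kappa(\alpha)$ as $\nu\downarrow\frac12$.
\end{proof}

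\begin{proof}[Proof of Theorem \ref{thm:const}]
For $\alpha\le0$, combine Proposition \ref{prop:sweep}, Proposition \ref{prop:entropy} and Lemma \ref{lem:var}.

For $0<\alpha\le1$, let $\kappa_*$ and $\kappa^*$ be the lower and upper limits of $-\log\PP(|\Cl_0(t)|\ge n)/(\mu^2R)$. They lie in $(0,\infty)$ by Theorem \ref{thm:tail}. Deleting the last atom of a plan does not increase its action, so $I_N$ is nondecreasing. Propositions \ref{prop:entropy} and \ref{prop:plan} then give, for every $N$,
\[
\sqrt{I_N/N^{\alpha+2}}\le\sqrt{\kappa_*}\le\sqrt{\kappa^*}\le\sqrt{I_N/N^{\alpha+2}}+N^{-(\alpha+1)/2}.
\]
Thus $\kappa_*=\kappa^*=\lim I_N/N^{\alpha+2}$, and \eqref{eq:rate} holds.

For $\alpha=1$ the action is $\frac12\sum_j\int_0^1\dot y_j^2$. It is minimized by straight lines which meet at $\frac{N+1}2$ at time $1$. So $I_N=(N^3-N)/24$ and $\kappa(1)=\frac1{24}$.
\end{proof}

\section{Law of the iterated logarithm}

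\begin{proof}[Proof of Theorem \ref{thm:lil}]
Choose $\kappa_-,\kappa_+\in(0,\infty)$ such that $\kappa_+$ is attainable and, in the moderate regime,
\[
\PP(|\Cl_0(t)|\ge n)\le\exp\big(-(\kappa_--o(1))R^\theta\big).
\]
For $\alpha>1$ this is possible by Propositions \ref{prop:upper} and \ref{prop:belt}. For $\alpha\le1$ we take $\kappa_-=\kappa_+=\mu^2\kappa(\alpha)$, by Theorem \ref{thm:const} and Propositions \ref{prop:plan} and \ref{prop:sweep}. Let
\[
\varphi(t)=\big(t(\log\log t)^{1/\theta}\big)^{\frac1{\alpha+2}},\qquad \chi=\theta(\alpha+2).
\]
For fixed $x>0$ and $n=\lceil x\varphi(t)\rceil$, the pair $(n,t)$ is in the moderate regime as $t\to\infty$, and $R^\theta\sim x^\chi\log\log t$. It is enough to show that a.s.
\[
\kappa_+^{-1/\chi}\le\limsup_{t\to\infty}\frac{|\Cl_0(t)|}{\varphi(t)}\le\kappa_-^{-1/\chi}.
\]

Let $\kappa_-x^\chi>1$ and $t_k=(1+\ep)^k$. The probabilities $\PP(|\Cl_0(t_k)|\ge x\varphi(t_k))$ are summable. By the Borel--Cantelli lemma and monotonicity of $|\Cl_0|$, the upper limit is at most $x(1+\ep)^{1/(\alpha+2)}$. This proves the upper bound.

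Now let $\kappa_+x^\chi<1$, $t_k=k!$ and $A_k=\{|\Cl_0(t_k)|\ge x\varphi(t_k)\}$. Let $s_k$ be the time $s_0$ that corresponds to $t=t_k$ and $n=\lceil x\varphi(t_k)\rceil$. Since $\log\log t_k\sim\log k$, for large $k$ we have $R^4\le k$, and hence $t_{k-1}\le s_k\le t_k$. In particular $A_k\in\F_{s_{k+1}}$. By \eqref{eq:attain}, the events
\[
E_k=\{\PP(A_k\mid\F_{s_k})\ge1/k\}
\]
have probability tending to $1$. So $(\log l)^{-1}\sum_{k\le l}\ind_{E_k}/k\to1$ in probability, and therefore $\sum_k\PP(A_k\mid\F_{s_k})=\infty$ a.s. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ infinitely many $A_k$ occur. This proves the lower bound.
\end{proof}

\end{document}
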